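# A Regular Six-Parameter Rotating NS–NS Vacuum in Double Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an exact rotating vacuum of the pure NS–NS sector with independent dilaton and $H$-flux charges and no naked singularity in the variables $\{d,\mathcal H_{AB}\}$ of Double Field Theory. It has six parameters $\{m,j,q,\zeta,k,L\}$ and describes a Kerr black hole in strut-free equilibrium with the mouth of a non-Riemannian wormhole. We prove that $d$ and $\mathcal H_{AB}$ are real analytic on the horizon, on the axis, through the throat, and out to a second asymptotically flat end. Every subextremal set of charges of the four-parameter vacuum of Jang, Kim and Park with nonzero $H$-flux is carried by a two-parameter continuum of these regular geometries. By contrast, for $|q|\neq\sqrt{m^2-j^2}$ the singular shell of their vacuum has no $C^2$ completion off the axis, Riemannian or not. We also prove uniqueness: in the Weyl–Papapetrou class with rod boundary conditions, every vacuum with one horizon and one throat has this six-parameter form.

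## 1. Introduction

In General Relativity a stationary vacuum black hole is fixed by its mass and angular momentum [1]. The gravitational sector of the closed string is larger. It consists of the string frame metric $g_{\mu\nu}$, the two-form $B_{\mu\nu}$ and the dilaton $\phi$, which at leading order in $\alpha'$ obey

$$
\begin{gathered}
R_{\mu\nu}+2\nabla_\mu\partial_\nu\phi-\tfrac14H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma}=0,\qquad \nabla^\rho(e^{-2\phi}H_{\rho\mu\nu})=0,\\
R+4\Box\phi-4(\partial\phi)^2-\tfrac1{12}H^2=0 .
\end{gathered}\tag{1.1}
$$

Double Field Theory (DFT) [2] writes these as one equation $G_{AB}=0$ [3] for the fields

$$
e^{-2d}=e^{-2\phi}\sqrt{-g},\qquad 
\mathcal H_{AB}=\begin{pmatrix}g^{-1}&-g^{-1}B\\ Bg^{-1}&g-Bg^{-1}B\end{pmatrix}. \tag{1.2}
$$

The upper-left block of $\mathcal H_{AB}$ may degenerate, and the geometry is then called non-Riemannian [4]. Morand, Park and Park showed that certain curvature singularities of $g_{\mu\nu}$ are regular points of this kind [5]; see also [6]. One of their examples is a subfamily of the spherical Burgess–Myers–Quevedo (BMQ) solution [7], later studied as a wormhole [8].

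Jang, Kim and Park [9] recently obtained a rotating solution of (1.1) with independent mass, spin, dilaton charge and $H$-flux, by S-duality from the Bogush–Gal'tsov seed [10]. In their solution a naked singular shell replaces the Kerr horizon. They asked whether the shell has a non-Riemannian completion.

Here we realize the same four charges without a naked DFT singularity. The local method is known. With two commuting Killing vectors, (1.1) splits into two Ernst equations [11,12]. Herrera-Aguilar and collaborators solved both by Kerr potentials with different centers [13], which gives no net $H$-flux. Locally, our fields are the compact S-duality image of that configuration. Our contribution is global and has three parts.

(a) *Regularity.* For any nonzero $H$-flux there is an open range of the two new parameters in which $\{d,\mathcal H_{AB}\}$ extend analytically to a two-ended geometry with no singularity outside its horizons (Theorem 1). To our knowledge this is the first asymptotically flat rotating NS–NS vacuum with independent scalar charges that has this property.

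(b) *Uniqueness.* The six parameters exhaust the vacua with one horizon and one throat, under the hypotheses stated in Theorem 2.

(c) *An obstruction for the four-parameter shell.* A scalar which is bounded in every $C^2$ DFT geometry diverges on the shell of [9], except at one critical charge (Theorem 3). Off the axis, this answers the question of [9] in the negative throughout the supercritical range for which it was posed.

## 2. The solution in Weyl coordinates

The parameters $\{m,j,q,\zeta\}$ are the $\{\mathfrak m,j,\mathfrak q,\zeta\}$ of [9]. The new ones are a dipole length $k$ and a separation $L$. We abbreviate

$$
\mu=-q\cos2\zeta,\quad n=q\sin2\zeta,\quad h=-2n,\quad \sigma=\sqrt{m^2-j^2},\quad \tilde\sigma=\sqrt{q^2-k^2}.
$$

The admissible range is

$$
m>|j|,\qquad q\neq0,\qquad 0<\zeta<\tfrac\pi2,\qquad |k|<|n|,\qquad L>\sigma+\tilde\sigma . \tag{2.1}
$$

We use Boyer–Lindquist coordinates $(r,\vartheta)$ centered on the black hole and $(y,\psi)$ centered on the throat. Define

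$$
\begin{aligned}
\Delta&=(r-m)^2-\sigma^2, & \tilde\Delta&=(y-\mu)^2-\tilde\sigma^2,\\
\Sigma&=r^2+j^2\cos^2\vartheta, & \tilde\Sigma&=y^2+(n+k\cos\psi)^2,\\
\Lambda&=\Delta-j^2\sin^2\vartheta, & \tilde\Lambda&=\tilde\Delta-k^2\sin^2\psi,\\
\Pi&=\Delta+\sigma^2\sin^2\vartheta, & \tilde\Pi&=\tilde\Delta+\tilde\sigma^2\sin^2\psi,\\
f&=\Lambda/\Sigma, & \tilde f&=\tilde\Lambda/\tilde\Sigma,\\
\omega&=-2mjr\sin^2\vartheta/\Lambda,\qquad & \tilde\omega&=h\cos\psi+k\sin^2\psi\,(1-1/\tilde f).
\end{aligned}\tag{2.2}
$$

The two charts are linked by the Weyl coordinates

$$
\rho^2=\Delta\sin^2\vartheta=\tilde\Delta\sin^2\psi,\qquad z=(r-m)\cos\vartheta=L+(y-\mu)\cos\psi . \tag{2.3}
$$

These relations are inverted by

$$
\begin{aligned}
r-m\pm\sigma\cos\vartheta&=R_\pm\equiv\sqrt{\rho^2+(z\pm\sigma)^2},\\
|y-\mu\pm\tilde\sigma\cos\psi|&=\tilde R_\pm\equiv\sqrt{\rho^2+(z-L\pm\tilde\sigma)^2}.
\end{aligned}\tag{2.4}
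$$

The dilaton and the Kalb–Ramond field are

$$
\boxed{\,e^{-2\phi}=|\tilde f|,\qquad B=\tilde\omega\,\mathrm dt\wedge\mathrm d\varphi\,,}\tag{2.5}
$$

and the string frame metric is

$$
\boxed{\,\mathrm ds^2=\frac1{\tilde f}\Big[-f(\mathrm dt-\omega\,\mathrm d\varphi)^2+\frac{\rho^2}{f}\,\mathrm d\varphi^2\Big]+\frac{\Sigma\tilde\Sigma}{\Pi\tilde\Pi}\,(\mathrm d\rho^2+\mathrm dz^2)\,.}\tag{2.6}
$$

The coordinate $y$ runs over the whole real line. Put $y_\pm=\mu\pm\tilde\sigma$. Each of the regions $y\ge y_+$ and $y\le y_-$ covers the half-plane $\rho\ge0$ once, and the throat $y_-\le y\le y_+$ joins them. In each half-plane the horizon is the interval $|z|\le\sigma$ of the line $\rho=0$, and the throat is attached along $|z-L|\le\tilde\sigma$. The last two conditions in (2.1) ensure that $\tilde\Sigma>0$ everywhere and that these intervals are disjoint.

Setting $q=k=0$ gives Kerr. Setting $m=j=k=0$ gives the spherical wormhole of [5,8].

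## 3. Construction and generalized metric

We recall the reduction of [11,12]. Pass to the Einstein metric $g_E=e^{-2\phi}g$, dualize $H$ to an axion $\tilde\chi$, and put $\tilde{\mathcal E}=\tilde f+i\tilde\chi$ with $\tilde f=e^{-2\phi}$. Equations (1.1) become

$$
R^E_{\mu\nu}=\frac{\mathrm{Re}\,(\partial_\mu\tilde{\mathcal E}\,\partial_\nu\tilde{\mathcal E}^{*})}{2\tilde f^2},\qquad \tilde f\,\Box_E\tilde{\mathcal E}=(\partial\tilde{\mathcal E})^2 . \tag{3.1}
$$

Let $\tilde{\mathcal E}$ depend on $(\rho,z)$ only, and let $g_E$ have the Weyl–Papapetrou form

$$
\mathrm ds_E^2=-f(\mathrm dt-\omega\,\mathrm d\varphi)^2+f^{-1}\big[e^{2\Gamma}(\mathrm d\rho^2+\mathrm dz^2)+\rho^2\mathrm d\varphi^2\big].
$$

The $(t,\varphi)$ block of $R^E_{\mu\nu}$ vanishes, so $(f,\omega)$ obey their vacuum equations. The functions $f,\omega,\Gamma$ drop out of the second equation in (3.1), which becomes the vacuum Ernst equation for $\tilde{\mathcal E}$. The remaining equations are linear in $\Gamma$, with one vacuum source for each Ernst potential. Hence $\Gamma=\gamma+\tilde\gamma$, where $\gamma$ and $\tilde\gamma$ are the two vacuum conformal factors.

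With ${*}\mathrm d\rho=\mathrm dz$ and ${*}\mathrm dz=-\mathrm d\rho$, the duality relation reads $\mathrm d\tilde\chi=\rho^{-1}\tilde f^2\,{*}\mathrm dB_{t\varphi}$. This is the vacuum relation between a twist potential and its frame-dragging function, so $B_{t\varphi}=\tilde\omega$.

Solutions in this class are therefore pairs of vacuum metrics $(f,\omega,\gamma)$ and $(\tilde f,\tilde\omega,\tilde\gamma)$. The dilaton and two-form are given by (2.5), and

$$
\mathrm ds^2=-\frac f{\tilde f}(\mathrm dt-\omega\,\mathrm d\varphi)^2+\frac{e^{2\gamma+2\tilde\gamma}(\mathrm d\rho^2+\mathrm dz^2)+\rho^2\mathrm d\varphi^2}{f\tilde f}. \tag{3.2}
$$

T-duality along $\partial_t$ exchanges the two members of the pair.

We take the first member to be Kerr. We take the second to be Kerr–NUT [14], with mass $\mu$, NUT charge $n$, rotation parameter $k$ and center $z=L$. Their metric functions are (2.2), together with

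$$
e^{2\gamma}=\frac\Lambda\Pi=1-\frac{m^2\rho^2}{\Delta\Pi},\qquad 
e^{2\tilde\gamma}=\frac{\tilde\Lambda}{\tilde\Pi}=1-\frac{q^2\rho^2}{\tilde\Delta\tilde\Pi},\qquad 
\frac{1-\tilde{\mathcal E}}{1+\tilde{\mathcal E}}=\frac{\mu+in}{y-\mu+ik\cos\psi}. \tag{3.3}
$$

Substituting into (3.2) gives (2.6), so (2.5) and (2.6) solve (1.1).

Although $g$ and $B$ have poles at $\tilde f=0$, the generalized metric factorizes. Let $G$ and $\tilde G$ be the $(t,\varphi)$ blocks of the two vacuum metrics, so that $\det G=\det\tilde G=-\rho^2$, and let $\varepsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Insert $g=G/\tilde f$ and $B=\tilde\omega\varepsilon$ into (1.2) and use $\varepsilon G^{-1}\varepsilon=G/\rho^2$. This gives

$$
\boxed{\;\mathcal H\big|_{(t,\varphi)}=\begin{pmatrix}-\tilde G_{tt}\,G^{-1}&-\tilde G_{t\varphi}\,G^{-1}\varepsilon\\ \tilde G_{t\varphi}\,\varepsilon G^{-1}&\tilde G_{\varphi\varphi}\,G/\rho^2\end{pmatrix},\qquad e^{-2d}=\rho\,\frac{\Sigma\tilde\Sigma}{\Pi\tilde\Pi}\;.}\tag{3.4}
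$$

The surface $\tilde f=0$ is the ergosurface of the second vacuum, where $\tilde G$ is regular.

## 4. Properties of the solution

### 4.1 Regularity

We use the notion of regularity of [5]. A DFT geometry is *analytic* if it is covered by charts in which $\mathcal H_{AB}$ and $e^{-2d}>0$ are real analytic. On overlaps, the charts are related by coordinate changes and by shifts of $B$ by closed analytic two-forms.

**Theorem 1.** *For all parameters in the range (2.1), the fields (2.5) and (2.6) define an analytic stationary solution of $G_{AB}=0$ on $\mathbb R\times N$, where $N$ is $\mathbb R\times S^2$ with two open balls removed. Moreover:*

1. *The two ends $y\to\pm\infty$ are asymptotically flat.*
2. *The two boundary components, one on each side of the throat, are nondegenerate Killing horizons across which $g$, $B$ and $\phi$ are analytic.*
3. *The axis has no conical singularity and no Misner string.*
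4. *The geometry is Riemannian except on the two spheres $y=\mu\pm\sqrt{q^2-k^2\cos^2\psi}$, where $\tilde f=0$ and $g^{\mu\nu}$ has rank two.*

The proof is in Appendix A.2. No strut is needed at any separation because $\Gamma=\gamma+\tilde\gamma$ has no cross term. Physically, the black hole has no scalar charge and the throat has no Einstein frame mass.

### 4.2 Asymptotic charges and horizon data

Write $R=\sqrt{\rho^2+z^2}$ and $\cos\Theta=z/R$. As $y\to+\infty$,

$$
\begin{aligned}
e^{2\phi}&=1+\frac{2\mu}R+\frac{2q^2+2(\mu L+nk)\cos\Theta}{R^2}+O(R^{-3}),\\
-g_{tt}&=1-\frac{2(m-\mu)}R+\frac{2(m-\mu)^2+2n^2+2(\mu L+nk)\cos\Theta}{R^2}+O(R^{-3}).
\end{aligned}\tag{4.1}
$$

To first order the spatial metric is $1+2(m+\mu)/R$ times the flat one. Also $g_{t\varphi}\simeq-2mj\sin^2\Theta/R$ and $B_{t\varphi}\to h\cos\Theta$. The same expansions hold at the other end with the signs of $\mu$ and $n$ reversed.

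The charges at $y\to+\infty$, and the monopole post-Newtonian parameters when $MG\ne0$, are

$$
\begin{gathered}
MG=m+q\cos2\zeta,\qquad J=mj,\qquad h=-2q\sin2\zeta,\\
\beta_{\rm PPN}=1+\frac{q^2\sin^22\zeta}{(MG)^2},\qquad \gamma_{\rm PPN}=\frac{m-q\cos2\zeta}{m+q\cos2\zeta}.
\end{gathered}\tag{4.2}
$$

These are exactly the values found in [9], for every $k$ and $L$.

The new parameters appear at dipole order. The Einstein metric has its center of mass at $R=0$, and (3.3) gives

$$
\frac{1-\tilde{\mathcal E}}{1+\tilde{\mathcal E}}=\frac{\mu+in}R\Big[1+\frac{(L-ik)\cos\Theta}R+O(R^{-2})\Big].\tag{4.3}
$$

Thus $L-ik$ is the ratio of the axidilaton dipole to its monopole, and different pairs $(k,L)$ give inequivalent solutions.

On the horizon $\tilde\gamma=0$. The surface gravity, angular velocity and dilaton-weighted area keep their Kerr values for any scalar charge:

$$
\kappa=\frac{\sigma}{2m(m+\sigma)},\qquad \Omega=\frac j{2m(m+\sigma)},\qquad \oint e^{-2\phi}\,\mathrm dA=8\pi m(m+\sigma).\tag{4.4}
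$$

### 4.3 Repulsion in all directions

In [9], shielding of the shell was shown for axial probes when $|q|>\sigma$. Here timelike probes are repelled in every direction and there is no threshold.

A string frame geodesic in the exterior region $y>y_+$, $\tilde f>0$ has conserved momenta $p_a=(p_t,p_\varphi)$ and satisfies

$$
\tilde f\,(G^{-1})^{ab}p_ap_b+\frac{\Pi}{\Sigma\tilde\Sigma}\big(\tilde\Delta\,p_y^2+p_\psi^2\big)=-\epsilon ,\tag{4.5}
$$

with $\epsilon=1$ if it is timelike and $\epsilon=0$ if it is null. Near the sphere $\tilde f=0$, the quantity $(G^{-1})^{ab}p_ap_b$ is bounded below by some $-C<0$. Indeed, it is continuous where $\rho>0$, and it is at least $-p_t^2/f$ near $\rho=0$, where $f>0$.

A timelike geodesic therefore obeys $\tilde f\ge1/C$ near the sphere and never reaches it. For $k=0$ the sphere is $y=y_+$, and (4.5) gives $\dot y^2\le Cg^{yy}\tilde f=O\big((y-y_+)^2\big)$. In that case no null geodesic reaches it at finite affine parameter either.

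### 4.4 Uniqueness

Let $\mathcal O$ be the closed half-plane $\rho\ge0$ with two disjoint closed intervals of positive length marked on its boundary. We call them the horizon and the throat. A function is *analytic on $\mathcal O$* if it is analytic in $(\rho^2,z)$ away from the four endpoints $z_i$, and analytic near each $z_i$ in

$$
u,v=\sqrt{\rho^2+(z-z_i)^2}\pm(z-z_i).
$$

These are the usual orbit space coordinates at a pole of a nondegenerate horizon.

Consider a DFT vacuum which is analytic for $\rho>0$ and has the paired form of Section 3. We say that it has *one horizon and one throat* if the following hold.

- **(H1)** $G$ and $\tilde G$ are analytic on $\mathcal O$.
- **(H2)** On each of the five open boundary intervals, both matrices have rank one and constant kernel. The kernel of $G$ changes exactly at the two ends of the horizon. The kernel of $\tilde G$ changes exactly at the two ends of the throat.
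- **(H3)** Near infinity, $f,\omega,\tilde f,\tilde\omega$ are smooth functions of $(1/R,\cos\Theta)$. The functions $f$, $\tilde f$ and $e^{2\gamma+2\tilde\gamma}$ tend to $1$, and $\omega=0$ on the axis.

For $G$ this is the standard rod structure of a black hole [15]. On the axis and the horizon, a regular dilaton and flux make $B_{t\varphi}$ constant, so the kernel of $\tilde G$ does not change there. The conditions at the throat are the T-duals of those at the horizon.

**Theorem 2.** *Up to a constant shift of $B_{t\varphi}$ and $z\to\pm z+\mathrm{const}$, every vacuum with one horizon and one throat is the region $y\ge y_+$ of (2.5) and (2.6), with $m>|j|$, $|q|>|k|$, $0\le\zeta<\pi/2$ and $L>\sigma+\tilde\sigma$. Its continuation to all real $y$ has no singularity outside the horizons if and only if $|k|<|n|$.*

The proof is in Appendix A.3. It makes no assumption about ergoregions or the sign of $\tilde G_{\varphi\varphi}$. In particular, global regularity in this class requires nonzero $H$-flux.

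### 4.5 The four-parameter shell cannot be completed

The solution of [9] is also of the form (3.2). Its first member is Kerr, and its second is

$$
e^{2\phi}=e^{2x}\cos^2\zeta+e^{-2x}\sin^2\zeta,\qquad \tilde\omega=h\cos\vartheta,\qquad e^{2\tilde\gamma}=(\Delta/\Pi)^{a^2},\tag{4.6}
$$

where $x=\frac q{2\sigma}\ln\frac{r-m-\sigma}{r-m+\sigma}$ and $a=|q|/\sigma$. The shell is $r=m+\sigma$.

Divergence of the Riemann curvature does not decide whether the shell is singular in DFT. We use instead the scalar

$$
\mathcal I=e^{2d}\,\partial_\mu\big(e^{-2d}g^{\mu\nu}\partial_\nu e^{-2\phi}\big).
$$

Appendix A.4 shows that $e^{-2\phi}$ and $\mathcal I$ stay bounded on approach to any point where $\{d,\mathcal H_{AB}\}$ are $C^2$, including a non-Riemannian point. For (4.6),

$$
\boxed{\;\mathcal I=\frac{e^{-4\phi}\,(4q^2-2h^2e^{-4\phi})}{\Sigma\,\Delta}\Big(\frac\Pi\Delta\Big)^{a^2}.\;}\tag{4.7}
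$$

**Theorem 3.** *Let $q\neq0$ and $|q|\ne\sigma$. In a $C^2$ DFT extension of the solution (4.6), no sequence of exterior points with $r\to m+\sigma$ and $\vartheta\to\vartheta_0\in(0,\pi)$ can converge.*

The statement is independent of the coordinates and of the gauge of $B$. It leaves open the two poles and the critical value $|q|=\sigma$. At that value (4.6) coincides with our formulas at $k=L=0$, which lies outside the range (2.1).

## 5. Discussion

### 5.1 Relation to the four-parameter vacuum

Both families pair Kerr with a second vacuum that carries the scalar charges. In [9] the second vacuum sits on the horizon interval. Its length is then fixed, and $q$ enters through an exponent, which produces the divergence in (4.7). Here it sits on a separate interval, and $q$ sets the length of that interval.

The price is that the configuration has two centers. The scalar charges belong to the throat and not to the horizon. The limit $j\to0$ remains axial, as it does in [9].

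### 5.2 Degeneracy, limitations and outlook

Two static geometries with equal monopole data were exhibited in [9], both with curvature singularities. By (4.2) and (4.3), each choice of $\{m,j,q,\zeta\}$ with $m>|j|$ and $h\neq0$ admits a two-parameter continuum of DFT-regular geometries.

Our regularity statement concerns the DFT fields at leading order in $\alpha'$. On the two non-Riemannian spheres $g_{\mu\nu}$ and $e^{\phi}$ diverge, as in [5]. We make no regularity claim inside the black holes.

In the two exterior regions with $\tilde f>0$, the coordinate $t$ is a time function, as in Kerr. For $k\ne0$ the $\varphi$ circles become timelike in the layers $\tilde f<0<\tilde\Delta$ behind the non-Riemannian spheres. These layers are absent in the five-parameter subfamily $k=0$.

Stability, degenerate horizons, overlapping intervals and equilibria with several throats remain to be studied.

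## Appendix A. Derivations

### A.1 A regularity criterion

The following lemma extends the block-diagonal observation of [5].

**Lemma.** *Suppose that $g+B=F^{-1}\alpha\otimes\beta+E_0$. Here $F\not\equiv0$ is an analytic function, $\alpha,\beta$ are pointwise independent analytic one-forms, and $E_0$ is an analytic tensor. If $F^2\det g$ vanishes nowhere, then $\mathcal H_{AB}$ is analytic, and $g^{-1}$ has rank two where $F=0$.*

*Proof.* Use a local coframe whose first two elements are $\alpha$ and $\beta$. The only singular entries of $g$ are $g_{12}=g_{21}=1/(2F)+\text{analytic}$. By Cramer's rule, $g^{-1}$ is analytic, the entries $g^{1i}$ and $g^{2i}$ are divisible by $F$, and $g^{11}$ is divisible by $F^2$.

The only singular entry of $E=g+B$ is $E_{12}=1/F+\text{analytic}$. Hence $g^{-1}E=1+g^{-1}B$ and $E^Tg^{-1}E=g-Bg^{-1}B$ are analytic. At $F=0$, the remaining $2\times2$ block of $g^{-1}$ is the inverse of the corresponding block of $g$. ∎

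### A.2 Proof of Theorem 1

We cover the spacetime by three kinds of region, and use

$$
\mathrm d\rho^2+\mathrm dz^2=\Pi\Big(\frac{\mathrm dr^2}\Delta+\mathrm d\vartheta^2\Big)=\tilde\Pi\Big(\frac{\mathrm dy^2}{\tilde\Delta}+\mathrm d\psi^2\Big).
$$

*The open half-planes.* Let $\rho>0$, with $y>y_+$ or $y<y_-$. Then $\Sigma,\tilde\Sigma,\Pi,\tilde\Pi$ are positive and analytic. The entries of the Kerr block $G$ are polynomials in $(r,\cos\vartheta)$ divided by $\Sigma$. Those of the Kerr–NUT block $\tilde G$ are polynomials in $(y,\cos\psi)$ divided by $\tilde\Sigma$. By (2.6) and (3.4), $d$ and $\mathcal H_{AB}$ are analytic, even where $f$ or $\tilde f$ vanishes.

*The axis and the horizons.* Near a point with $\rho=0$ and $|z-L|>\tilde\sigma$, both $\tilde R_\pm$ are positive. So $y$ and $\cos\psi$ are analytic in $(\rho^2,z)$, with $\tilde\Delta>0$, $\tilde f>0$ and $\sin^2\psi=\rho^2/\tilde\Delta$. Near $\cos\psi=\pm1$, the function $b=(\tilde\omega\mp h)/\rho^2$ is analytic too. After a constant shift of $B_{t\varphi}$,

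$$
\tilde f\,\mathrm ds^2=\mathrm ds^2_{\rm Kerr}-\frac{q^2\Sigma\sin^2\vartheta}{\tilde\Delta\tilde\Pi}\,(\mathrm dr^2+\Delta\,\mathrm d\vartheta^2),\qquad B=b\,\Delta\sin^2\vartheta\;\mathrm dt\wedge\mathrm d\varphi . \tag{A.1}
$$

By (2.3), $\rho^2$ and $z$ are analytic on the Kerr manifold, including its axis and horizon. The same is true of $\mathrm dr$ and $\sin\vartheta\,\mathrm d\vartheta$. In ingoing Kerr coordinates $(t',\varphi')$,

$$
\Delta\,\mathrm dt\wedge\mathrm d\varphi=\Delta\,\mathrm dt'\wedge\mathrm d\varphi'-j\,\mathrm dt'\wedge\mathrm dr-(r^2+j^2)\,\mathrm dr\wedge\mathrm d\varphi' ,
$$

and $\sin^2\vartheta\,\mathrm d\varphi'$ is analytic on $S^2$. Hence $g$ and $B$ are analytic. The determinant of $\tilde fg$ is $e^{4\tilde\gamma}$ times that of Kerr, so it does not vanish here.

The correction to Kerr in (A.1) vanishes on the axis, annihilates both Killing vectors, and pulls back to zero on the horizon. This proves the horizon statement and (4.4), since $\kappa$ is unchanged by an invariant positive conformal factor.

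*The throat.* For $y_-\le y\le y_+$, equation (2.3) gives $\rho^2\le0$ and $|z-L|+|\rho|\le\tilde\sigma$. Therefore

$$
z\pm\sigma-|\rho|\ \ge\ L-\tilde\sigma-\sigma>0 .
$$

It follows that $R_+>R_->0$, and (2.4) defines $r$ and $\cos\vartheta$ as real analytic functions of $(y,\cos\psi)$. They satisfy $r-m>\sigma\cos\vartheta>0$ and $(r-m)\cos\vartheta=z>\sigma$. Thus $r-m>\sigma$, that is, $\Delta>0$. Since $1-\cos^2\vartheta=\rho^2/\Delta\le0$, we also have $\Lambda>0$.

So $\Delta$, $\Sigma$, $\Pi=R_+R_-$ and $f$ are positive and analytic in a neighborhood of the throat. The function $\varpi\equiv\omega/\rho^2=-2mjr/(\Delta\Lambda)$ is analytic there as well.

Introduce a new angle by $\mathrm d\hat\varphi=\mathrm d\varphi+k\,\mathrm dy/\tilde\Delta$, and regard $(\psi,\hat\varphi)$ as polar coordinates on $S^2$. The one-forms

$$
\nu=\mathrm dy-k\sin^2\psi\,\mathrm d\hat\varphi,\qquad \tau=\mathrm dt-\omega\,\mathrm d\varphi=\mathrm dt-\varpi\sin^2\psi\,(\tilde\Delta\,\mathrm d\hat\varphi-k\,\mathrm dy)
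$$

are analytic and independent. Expanding with (2.2) gives three identities:

$$
\begin{aligned}
\rho^2\mathrm d\varphi^2+\tilde\Lambda\,\mathrm dy^2/\tilde\Delta&=\nu^2+\tilde\Lambda\sin^2\psi\,\mathrm d\hat\varphi^2,\\
\tilde\omega\,\mathrm d\varphi+(y^2+n^2+k^2)\,\mathrm dy/\tilde\Delta&=\nu/\tilde f+(h\cos\psi+k\sin^2\psi)\,\mathrm d\hat\varphi,\\
\omega\,\mathrm d\varphi\wedge\nu&=\varpi\tilde\Lambda\sin^2\psi\;\mathrm d\hat\varphi\wedge\mathrm dy .
\end{aligned}
$$

Add to $B$ the closed form $\mathrm dt\wedge[(y^2+n^2+k^2)\,\mathrm dy/\tilde\Delta\mp h\,\mathrm d\hat\varphi]$. Take the upper sign on the patch $\psi\ne\pi$ and the lower sign on the patch $\psi\neq0$. The identities and (3.3) then give

$$
\begin{aligned}
\mathrm ds^2&=\frac{-f\tau^2+\nu^2/f}{\tilde f}+\frac{\tilde\Sigma}f\Big[\mathrm d\psi^2+\sin^2\psi\,\mathrm d\hat\varphi^2-\frac{m^2\sin^2\psi}{\Delta\Pi}(\mathrm dy^2+\tilde\Delta\,\mathrm d\psi^2)\Big],\\
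B&=\frac{\tau\wedge\nu}{\tilde f}+\varpi\tilde\Sigma\sin^2\psi\;\mathrm d\hat\varphi\wedge\mathrm dy+\big[h(\cos\psi\mp1)+k\sin^2\psi\big]\mathrm dt\wedge\mathrm d\hat\varphi .
\end{aligned}\tag{A.2}
$$

Every term except the first in each line is analytic on its patch, including the pole. The two first terms contribute $\tilde f^{-1}(\tau+\nu/f)\otimes(\nu-f\tau)$ to $g+B$. In the coordinates $(t,y,\psi,\hat\varphi)$,

$$
e^{-2d}=\sqrt{-\tilde f^{\,2}\det g}=\frac{\Sigma\tilde\Sigma}{\Pi}\sin\psi .
$$

This is a positive analytic multiple of the standard density on $\mathbb R^2\times S^2$. The Lemma with $F=\tilde f$ shows that $\mathcal H_{AB}$ is analytic throughout the throat.

*Conclusion.* The three kinds of region cover $\mathbb R\times N$. On overlaps the coordinate changes are analytic, and the two-forms differ by closed analytic forms. The tensor $G_{AB}$ is analytic and vanishes on an open set by Section 3, so it vanishes everywhere. The rank of $g^{\mu\nu}$ follows from (3.4) and the Lemma. Asymptotic flatness follows from the expansions in Section 4.2. ∎

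### A.3 Proof of Theorem 2

We show that each of $G$ and $\tilde G$ is a Kerr–NUT block. We use the linear system of Kinnersley–Chitre and Hauser–Ernst [16] and integrate it around the boundary, as Varzugin and Neugebauer–Meinel did for Kerr [17]. We give the full argument because a NUT charge must be allowed.

Let $G$ denote either matrix. Translate $z$ so that its kernel changes at $z=\pm\ell$. Shift $\omega$ by a constant so that it vanishes on the upper axis. Put $w=\rho^2$ and

$$
P=G\varepsilon=\begin{pmatrix}-f\omega&-f\\ f\omega^2-w/f&f\omega\end{pmatrix},\qquad P^2=w,\qquad \hat P=P/\rho .
$$

*Step 1: the linear system.* The vacuum equation says that $\hat P\,{*}\mathrm dP$ is closed. Define $Z$ by $\mathrm dZ=\mathrm dP+i\hat P\,{*}\mathrm dP$, that is,

$$
Z_z=P_z+2iPP_w,\qquad Z_w=P_w-\frac{i}{2w}PP_z . \tag{A.3}
$$

By (H2), on each boundary interval $P$ is a scalar multiple of a fixed nilpotent matrix. So $PP_z=0$ there, and $Z$ is analytic. Near an endpoint, $\rho^{-1}{*}\mathrm dP=P_v\,\mathrm du/u-P_u\,\mathrm dv/v$, and the same cancellation applies. Thus $Z$ is analytic on $\mathcal O$.

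Differentiating $P^2=\rho^2$ gives $\hat P\,{*}\mathrm dP+{*}\mathrm dP\,\hat P=2\,\mathrm dz$. From this and the definition of $Z$,

$$
\hat P\,{*}\mathrm dZ=-i\,\mathrm dZ,\qquad \mathrm{tr}\,\mathrm dZ=2i\,\mathrm dz,\qquad Z_{12}=-\mathcal E . \tag{A.4}
$$

Here $\mathcal E=f+i\chi$ is the Ernst potential. By (H3) its gradient is $O(R^{-2})$, and we normalize it to tend to $1$.

Fix a large real $\lambda$. Put $X=P+i(z-\lambda)$ and consider, for a column vector $\Psi$,

$$
\mathrm d\Psi=A\Psi,\qquad A=-\tfrac12X^{-1}\mathrm dZ . \tag{A.5}
$$

We have $\mathrm dA-A\wedge A=\tfrac14X^{-1}\,\Xi\wedge\Upsilon$, where

$$
\Xi=2\,\mathrm dX-\mathrm dZ=\mathrm dP+i\,{*}\mathrm dP\,\hat P,\qquad \Upsilon=X^{-1}\mathrm dZ .
$$

These forms satisfy ${*}\Xi\,\hat P=-i\Xi$ and $\hat P\,{*}\Upsilon=-i\Upsilon$. Hence $\Xi\wedge\Upsilon={*}\Xi\,\hat P\wedge\hat P\,{*}\Upsilon=-\Xi\wedge\Upsilon$, and $A$ is flat.

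Let $s^2=w+(z-\lambda)^2$. Using $X^{-1}=(P-i(z-\lambda))/s^2$ and (A.4),

$$
A=-iZ_w\,\mathrm dz+\frac i2\big(Z_z+2(z-\lambda)Z_w\big)\frac{\mathrm ds}{s}. \tag{A.6}
$$

The only singular point is the boundary point $s=0$. Its complement in $\mathcal O$ is simply connected, so transport by (A.5) is independent of the path.

*Step 2: transport along the boundary.* At $w=0$, equation (A.5) reads $2i(z-\lambda)\Psi_z=-Z_z\Psi$. By (A.3) and (A.4), $Z_z$ has trace $2i$ and its image is the fixed line $\ker P$. Direct differentiation then shows that transport across $[-\ell,\ell]$ is

$$
\Psi(\ell)=\Big[1-\frac{Z(\ell)-Z(-\ell)}{2i(\ell-\lambda)}\Big]\Psi(-\ell). \tag{A.7}
$$

For $|z|\ge\ell$, the line $\ker P$ is spanned by $(1,-\omega)^T$, with $\omega$ constant on each half-axis. There the two quantities

$$
C_2=\Psi_2+\omega\Psi_1,\qquad C_1=2i(z-\lambda)\Psi_1-\mathcal E\,C_2 \tag{A.8}
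$$

are conserved. Let $C^{\rm low}$, $C^{\rm mid}$ and $C^{\rm up}$ be the values of $(C_1,C_2)^T$ on $z\le-\ell$, on $\ell\le z<\lambda$ and on $z>\lambda$.

The map $\Psi\mapsto C$ is polynomial in $\lambda$ and has determinant $2i(z-\lambda)$. Together with (A.7), this gives $C^{\rm mid}=\mathcal M(\lambda)\,C^{\rm low}$, where $\mathcal M$ is rational. Its only finite poles are at $\pm\ell$, and they are at most simple.

*Step 3: transport along semicircles.* On a semicircle of constant $s$, equation (A.6) reduces to $A=-iZ_w\,\mathrm dz$.

First let $s\to0$. Transport from $z=\lambda-s$ to $z=\lambda+s$ is $1-2isZ_w+O(s^2)$. By (A.4), $PZ_w=-\tfrac i2Z_z$, so $(Z_w)_{21}=-1/f$ on the upper axis. By (A.8), $\Psi_1=O(1/s)$ and $\Psi_2=O(1)$. So $2is\Psi_1$ has the same limit $K$ at both ends of the semicircle, and $\Psi_2$ jumps by $K/f$:

$$
K=C_1^{\rm up}+\mathcal E\,C_2^{\rm up}=-C_1^{\rm mid}-\mathcal E\,C_2^{\rm mid},\qquad C_2^{\rm up}-C_2^{\rm mid}=K/f .
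$$

Here $\mathcal E$ and $f$ are evaluated on the axis at $z=\lambda$. Solving these relations,

$$
C^{\rm mid}=S(\mathcal E)\,C^{\rm up},\qquad S(\mathcal E)=\frac1f\begin{pmatrix}i\chi&-|\mathcal E|^2\\-1&-i\chi\end{pmatrix}.
$$

Now let $s\to\infty$, and put $D=\mathrm{diag}(s,1)$. By (H3),

$$
DPD^{-1}=O(s),\qquad DP_zD^{-1}=O(1/s),\qquad sDP_wD^{-1}=\begin{pmatrix}0&0\\-1&0\end{pmatrix}+O(1/s).
$$

The product $DPP_zD^{-1}$ is smooth in $(1/R,\cos\Theta)$ and vanishes on the axis, so it is $O(w/s^2)$. By (A.3), $sDZ_wD^{-1}$ therefore has the same uniform limit as $sDP_wD^{-1}$. In the limit, $D\Psi$ obeys the jump relations above with $\mathcal E=f=1$. Thus $C^{\rm low}=S(1)\,C^{\rm up}$, and

$$
\mathcal M(\lambda)=S(\mathcal E)S(1)^{-1}=\frac1f\begin{pmatrix}|\mathcal E|^2&-i\chi\\ i\chi&1\end{pmatrix}. \tag{A.9}
$$

*Step 4: the axis data.* Since $\mathcal M\to1$ as $\lambda\to\infty$, Step 2 and (A.9) give

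$$
\frac1f=\frac{p_1}{\lambda^2-\ell^2},\qquad \frac{|\mathcal E|^2}f=\frac{p_2}{\lambda^2-\ell^2},\qquad \frac\chi f=\frac{p_3}{\lambda^2-\ell^2}.
$$

Here $p_1$ and $p_2$ are real monic quadratics, and $p_3$ is real of degree at most one. Factor $\lambda^2-\ell^2+ip_3=(\lambda-c_1)(\lambda-c_2)$. Then

$$
p_1p_2=(\lambda-c_1)(\lambda-\bar c_1)(\lambda-c_2)(\lambda-\bar c_2).
$$

As $p_1$ is real, there are two possibilities. Either $p_3=0$ and $p_1=\lambda^2-\ell^2$, so that $\mathcal E=1$. Or, after relabeling, $p_1=(\lambda-c_2)(\lambda-\bar c_2)$, so that $\mathcal E=(\lambda-c_1)/(\lambda-\bar c_2)$.

In the second case, $\mathrm{Re}(c_1+c_2)=0$ lets us write $c_1=\mu+in-ik$ and $\bar c_2=-\mu-in-ik$ with real $\mu,n,k$. The relation $\mathrm{Re}(c_1c_2)=-\ell^2$ becomes $\ell^2=\mu^2+n^2-k^2$, and

$$
\frac{1-\mathcal E}{1+\mathcal E}=\frac{\mu+in}{\lambda+ik}.
$$

These are the axis values of the Kerr–NUT potential in (3.3).

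The Ernst equation $f\,[4(w\mathcal E_w)_w+\mathcal E_{zz}]=4w\mathcal E_w^2+\mathcal E_z^2$ determines all Taylor coefficients in $w$ recursively from the axis values. Then $\omega$ follows by quadrature, and $G$ follows on all of $\mathcal O$ by analyticity. The case $\mathcal E=1$ gives flat space, which (H2) excludes. So both matrices are Kerr–NUT blocks.

*Step 5: the parameters.* For the first vacuum, $\omega$ vanishes on both half-axes, so its NUT charge is zero. Its mass is positive, since otherwise $f$ would be unbounded on $\mathcal O$. Hence it is Kerr with $m>|j|$.

For the second vacuum, $\ell>0$ gives $|q|>|k|$. The two intervals are disjoint, so $L>\sigma+\tilde\sigma$ after a possible reflection of $z$. The function $\gamma+\tilde\gamma$ is fixed by quadrature and (H3).

If $|k|<|n|$, Theorem 1 applies. If $|k|\ge|n|$, then $\tilde\Sigma$ has a zero at $y=0$. This zero lies at $\rho>0$ or in the closed throat, so it is outside the horizons. The function $e^{-2\phi}=|\tilde f|$ is unbounded near it, which Appendix A.4 excludes at a regular point. ∎

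### A.4 Proof of Theorem 3

Let $\{d,\mathcal H_{AB}\}$ be $C^2$ near a point in the closure of the Riemannian region, and let $\mathcal J$ be the $\mathbf O(4,4)$ metric. With one index raised, $\frac12(\mathcal J+\mathcal H)$ is a projector. Its rank and signature are therefore locally constant, and locally

$$
\mathcal J+\mathcal H=V\eta V^T
$$

for an $8\times4$ matrix $V$ of class $C^2$, with $\eta$ the Minkowski metric.

The upper-left block of $\mathcal J$ vanishes, so $g^{\mu\nu}=V^\mu{}_pV^\nu{}_{p'}\,\eta^{pp'}$. In the Riemannian region this gives

$$
e^{-2\phi}=e^{-2d}\sqrt{-\det g^{\mu\nu}}=|F|,\qquad F\equiv e^{-2d}\det V^\mu{}_p .
$$

The function $F$ is $C^2$ at the point in question. Hence $e^{-2\phi}$ and $\mathcal I=\pm e^{2d}\partial_\mu(e^{-2d}g^{\mu\nu}\partial_\nu F)$ are bounded near it.

For the solution (4.6) in Boyer–Lindquist coordinates,

$$
e^{-2d}=e^{2\phi}\,\Sigma\,(\Delta/\Pi)^{a^2}\sin\vartheta,\qquad e^{-2d}g^{rr}=\Delta\sin\vartheta,\qquad \Delta\,\partial_r=q\,\partial_x .
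$$

Differentiating (4.6) gives $\partial_x^2e^{-2\phi}=4e^{-2\phi}-8\sin^22\zeta\;e^{-6\phi}$. These formulas yield (4.7).

If $\zeta=0$ and $q>0$, then $e^{-2\phi}$ itself diverges at the shell. In all other cases $e^{-2\phi}/\Delta^a$ tends to a positive constant. Off the axis $\Pi\to\sigma^2\sin^2\vartheta_0>0$, so

$$
\mathcal I\ \sim\ \mathrm{const}\cdot\Delta^{2a-1-a^2}=\mathrm{const}\cdot\Delta^{-(a-1)^2}
$$

with a nonzero constant. This diverges for $a\neq1$, so the sequence cannot converge in a $C^2$ extension. ∎

## References

[1] B. Carter, Phys. Rev. Lett. **26** (1971) 331; D. C. Robinson, Phys. Rev. Lett. **34** (1975) 905.

[2] C. Hull and B. Zwiebach, *Double field theory*, arXiv:0904.4664; O. Hohm, C. Hull and B. Zwiebach, *Generalized metric formulation of double field theory*, arXiv:1006.4823.

[3] S. Angus, K. Cho and J.-H. Park, *Einstein double field equations*, arXiv:1804.00964.

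[4] K. Morand and J.-H. Park, *Classification of non-Riemannian doubled-yet-gauged spacetime*, arXiv:1707.03713.

[5] K. Morand, J.-H. Park and M. Park, *Identifying Riemannian singularities with regular non-Riemannian geometry*, Phys. Rev. Lett. **128** (2022) 041602, arXiv:2106.01758.

[6] C. D. A. Blair, *Doubled strings, negative strings and null waves*, arXiv:1608.06818.

[7] C. P. Burgess, R. C. Myers and F. Quevedo, *On spherically symmetric string solutions in four dimensions*, hep-th/9410142.

[8] H. Jang, M. Kim, H. Lee and J.-H. Park, *Traversable wormhole for string, but not for particle*, arXiv:2412.04128.

[9] H. Jang, M. Kim and J.-H. Park, *Exact four-parameter rotating NS–NS vacuum in double field theory*, arXiv:2606.08889.

[10] I. Bogush and D. Gal'tsov, *Generation of rotating solutions in Einstein-scalar gravity*, arXiv:2001.02936.

[11] A. Eriş and M. Gürses, J. Math. Phys. **18** (1977) 1303.

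[12] I. Bakas, *O(2,2) transformations and the string Geroch group*, hep-th/9402016.

[13] A. Herrera-Aguilar and O. Kechkin, *Double Ernst solution in Einstein–Kalb–Ramond theory*, hep-th/9702152; A. Herrera-Aguilar, *Charging interacting rotating black holes in heterotic string theory*, hep-th/0201126; A. Herrera-Aguilar and M. Nowakowski, *Charged dual string vacua from interacting rotating black holes via discrete and nonlinear symmetries*, hep-th/0312229.

[14] M. Demiański and E. T. Newman, Bull. Acad. Polon. Sci. **14** (1966) 653; H. Stephani et al., *Exact Solutions of Einstein's Field Equations*, 2nd ed., Cambridge University Press (2003).

[15] T. Harmark, *Stationary and axisymmetric solutions of higher-dimensional general relativity*, hep-th/0408141.

[16] W. Kinnersley and D. M. Chitre, J. Math. Phys. **19** (1978) 1926; I. Hauser and F. J. Ernst, J. Math. Phys. **22** (1981) 1051.

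[17] G. G. Varzugin, Theor. Math. Phys. **111** (1997) 667; G. Neugebauer and R. Meinel, J. Math. Phys. **44** (2003) 3407.
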